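# Quantile clocks with prescribed marginals: exact criteria and smooth clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** James and Zhang showed that if a kernel $R$ is a multiplicative factor of $U^{1/\delta}$, then its quantile clocks realise the marginals of every subordinator in Jurek's class $\mathcal U_\delta$. We replace this sufficient condition by three necessary and sufficient ones. First, the laws realised by power-like kernels are exactly those whose Lévy measure satisfies a one-sided Harnack inequality. Second, we determine which classes defined by a one-sided modulus of continuity are realised by a single atomless kernel, and when the clocks can be $C^\infty$. Such smoothness is impossible under the James–Zhang hypothesis. Third, we characterise the kernels that realise all self-decomposable laws, and show that every log-concave kernel does.

## 1. Setting and known results

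Subordinators have no drift and no killing. A *Lévy measure* is a measure $\Lambda$ on $(0,\infty)$ with $\int(1\wedge x)\Lambda(dx)<\infty$. Its subordinator is $\zeta$, its Laplace exponent is $\psi$, and its tail is $\bar\Lambda(x)=\Lambda((x,\infty))$. We write its absolutely continuous part as $k(x)\,dx/x$ and call $k$ its *$k$-function*. The variable $U$ is uniform on $(0,1)$. Random variables in a product are independent.

A *kernel* is a random variable $R\in(0,\infty)$, with law $P_R$ and quantile function $Q$. It is *admissible* if $Q$ is continuous on $(0,1)$ and $Q(0+)=0$. The *quantile clock* driven by a subordinator $L$ is
$$T(t)=\int_{(0,t)}Q(1-s/t)\,L(ds).$$
Let $\mathcal C(R)$ be the set of Lévy measures $\Lambda$ for which some $L$ gives $T(t)\overset d=\zeta(t)$ for every $t$. For an admissible kernel such a clock is continuous, and it is strictly increasing if $\Lambda$ is infinite (Lemma 4).

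For $\delta\ge0$, let $\mathcal U_\delta$ be the class of Lévy measures $x^{\delta-1}h(x)\,dx$ with $h$ nonincreasing. For $\delta>0$ these are Jurek's classes, and $\mathcal U_\delta=\mathcal C(U^{1/\delta})$ [J]. The class $\mathcal U_0$ is the self-decomposable class. It contains the class $\mathcal G$ of generalized gamma convolutions, whose Lévy measures are $k(x)\,dx/x$ with $k$ completely monotone.

**Theorem (James and Zhang [JZ, Theorems 4.1 and 4.2]).** *Let $\delta>0$, and suppose that*
$$RY\overset d=U^{1/\delta}\quad\text{for some positive random variable }Y.\tag{JZ}$$
*Then $\mathcal G\subset\mathcal U_0\subset\mathcal U_\delta\subset\mathcal C(R)$. The driver has Laplace exponent $\psi_L(\theta)=E[\psi(\theta Y)+\delta^{-1}\theta Y\psi'(\theta Y)]$.*

The set $\mathcal C(R)$ is the range of an Upsilon transformation in the sense of [BRT], and such ranges are known for special kernels. The exponential kernel gives Bondesson's class [BMS]. Maejima, Pérez-Abreu and Sato [MPS1] showed that for $Q(u)=\sin(\pi u/2)$ the driver is unique and the range strictly contains $\mathcal U_1$. Fractional-integral kernels are treated in [S, MPS2]. Mai and Scherer [MS] study a wider family of processes of the same form.

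To my knowledge, the James–Zhang theorem is still the best general result on prescribing the marginals of a quantile clock.

## 2. Results

### Which laws can be realised

Call a kernel *power-like* if there are $c,p,q>0$ such that
$$c\,(v/u)^p\le Q(v)/Q(u)\le (v/u)^q,\qquad 0<u<v<1.\tag{1}$$
Such a kernel is bounded and admissible. Examples are $u^{1/\delta}$ and all positive powers of $\sin(\pi u/2)$.

**Theorem 1.** *For a Lévy measure $\Lambda$ the following are equivalent.*

*(a) There is $C<\infty$ such that*
$$\Lambda((x,2x))\le C\,k(x)\quad\text{for a.e. }x>0.\tag{H}$$

*(b) $\Lambda\in\mathcal C(R)$ for some power-like kernel.*

*(c) $\Lambda\in\mathcal C(R)$ for the kernel $Q(u)=\min(1,u/a)^{1/\delta}$, for some $a\in(0,1)$ and $\delta>0$.*

*In (c), the parameters can be chosen so that a driver is given by*
$$\psi_L(\theta)=\frac{\psi(\theta)-a\,E\psi(\theta U^{(1-a)/\delta})}{1-a}.$$
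*If there is $K>1$ with $\bar\Lambda(Kx)\le\bar\Lambda(x)/2$ for all $x$, then (a)–(c) are also equivalent to:*

*(d) $\Lambda\in\mathcal C(R)$ for some admissible kernel with Lipschitz $Q$.*

Every $\mathcal U_\delta$ satisfies (H). But (H) requires no monotonicity and allows singular parts. For example, the sum of a gamma process and an independent Poisson process has the marginals of a continuous, strictly increasing quantile clock.

Some condition is needed: Section 6 gives a smooth positive Lévy density that no admissible kernel realises. We do not characterise the union of $\mathcal C(R)$ over all admissible kernels.

### Atomless kernels and smooth clocks

The kernel in (c) has an atom, whereas James and Zhang work with atomless $R$. The next theorem stays within their framework.

For a nondecreasing $w:(0,\infty)\to[0,\infty)$, let $\mathcal U[w]$ be the class of Lévy measures $k(x)\,dx/x$ such that
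$$k(xe^h)\le e^{w(h)}k(x)\qquad\text{for all }x,h>0.$$
Thus $\mathcal U_\delta$ is the linear case $w(h)=\delta h$. Put $\delta_w=\inf_{h>0}w(h)/h$.

**Theorem 2.**

*(i) There is an atomless kernel $R$ with $\mathcal U[w]\subset\mathcal C(R)$ if and only if $w(0+)=0$. In that case one can take the bounded admissible kernel $R=U^{1/\Delta}$, for a suitable random exponent $\Delta\in(0,\infty)$ independent of $U$. The driver is given by (7) below.*

*(ii) There is such a kernel whose clocks are a.s. $C^\infty$ on $(0,\infty)$ if and only if $w(0+)=0$ and $\delta_w=0$. For the kernel we construct, $T'>0$ on $(0,\infty)$ whenever $\Lambda$ is infinite.*

*(iii) If (JZ) holds for some $\delta$, then no nonzero clock with kernel $R$ is a.s. $C^\infty$ on $(0,\infty)$.*

**Corollary.** *Let $\Lambda=k(x)\,dx/x$ be an infinite Lévy measure with $k$ positive and continuous. Suppose that $k$ is regularly varying at $0$, and is either regularly varying or eventually nonincreasing at $\infty$. Then $\zeta$ has the marginals of a quantile clock that is $C^\infty$ with $T'>0$ on $(0,\infty)$.*

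An example lying in no $\mathcal U_\delta$ is $k(x)=e^{-x}(1+|x-1|^{1/2})$.

### Which kernels work

Put $m_\delta(dx)=x^{\delta-1}1_{(0,1)}(x)\,dx$. Let $\mu\circledast\nu$ denote the image of $\mu\otimes\nu$ under multiplication. If $ER<\infty$, let $R^*$ have the size-biased law $rP_R(dr)/ER$.

**Theorem 3.** *Let $\delta\ge0$.*

*(i) $\mathcal U_\delta\subset\mathcal C(R)$ if and only if $b=\operatorname{ess\,sup}R$ is finite and*
$$s\longmapsto\frac1{(s+\delta)\,E(R/b)^s}\quad\text{is completely monotone on }(0,\infty).\tag{2}$$
*For $\delta>0$ this is equivalent to (JZ). For $\delta=0$ it is equivalent to: $ER<\infty$ and $R^*Y\overset d=U$ for some $Y$.*

*(ii) The criterion holds for $\delta>0$ whenever $Q^\delta$ is concave, and for $\delta=0$ whenever $\log Q$ is concave.*

*(iii) Under the criterion, there is a measure $M$ with $P_R\circledast M=m_\delta$. A Lévy measure $\Lambda$ lies in $\mathcal C(R)$ if and only if $M\circledast\Lambda=x^{\delta-1}H(x)\,dx$, with $H$ finite, nonincreasing and vanishing at $\infty$. The driver is then unique in law, with Lévy measure $-x^\delta\,dH(x)$.*

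*(iv) $\mathcal G\subset\mathcal C(R)$ if and only if $ER<\infty$ and $R^*Y$ is standard exponential for some $Y$. This holds for all beta and all gamma kernels.*

For example, $Q(u)=e^{1-1/u}$ is log-concave. So clocks of the form
$$T(t)=\int_{(0,t)}e^{-s/(t-s)}L(ds)$$
realise every self-decomposable subordinator, including those used in [JZ] for the VG, NIG and CGMY models. These clocks are $C^\infty$ by Lemma 5. By Theorem 2(iii), this kernel fails (JZ) for every $\delta$.

## 3. Preliminaries

All positive measures below are countable sums of finite measures, so $\circledast$ is commutative and associative. The same holds when a Lévy measure is convolved with finite signed measures on $(0,1]$, because all total variations involved are finite on every $(x,\infty)$.

A measure on $(0,1]$ is determined by its Mellin transform $\hat\mu(s)=\int r^s\mu(dr)$ when this converges absolutely for all $s>0$. Let $\varepsilon_1$ be the unit mass at $1$, and let $B_\lambda$ be the law of $U^{1/\lambda}$. Then $B_\lambda=\lambda m_\lambda$ and $\hat B_\lambda(s)=\lambda/(\lambda+s)$. For $\lambda\ge0$,
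$$(m_\lambda\circledast\nu)(dx)=\Big(\int_{(x,\infty)}(x/y)^\lambda\,\nu(dy)\Big)\frac{dx}x.\tag{3}$$

We use three facts from [SSV, Chapter 3 and Theorem 7.3].

* A finite pointwise limit of Bernstein functions is a Bernstein function.
* The reciprocal of a nonzero Bernstein function is completely monotone.
* If $\phi(s)=\int\frac{s}{s+\lambda}\,\pi(d\lambda)$ is finite, where $\pi$ is a positive measure on $(0,\infty)$, then $1/(1+\phi)$ is a Stieltjes function. That is, it equals $b_0/s+b_1+\int_{(0,\infty)}(s+\lambda)^{-1}\sigma(d\lambda)$ with $b_0,b_1,\sigma\ge0$.

The first lemma is essentially [JZ, Proposition 3.1].

**Lemma 4.** *A Lévy measure $\Lambda$ lies in $\mathcal C(R)$ if and only if $\Lambda=P_R\circledast N$ for some measure $N$. Then $N$ is the Lévy measure of a driver. The clock is continuous if $R$ is admissible, and strictly increasing if $\Lambda$ is infinite.*

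*Proof.* If $L$ has Lévy measure $N$, the exponential formula gives
$$-\log Ee^{-\theta T(t)}=t\,E\psi_L(\theta R)=t\int(1-e^{-\theta x})\,(P_R\circledast N)(dx).$$
Any $N$ with $P_R\circledast N=\Lambda$ is a Lévy measure, since $E(1\wedge xR)\ge(1\wedge x)E(1\wedge R)$. This proves the first two claims.

For admissible $R$, each jump of $L$ contributes a continuous nondecreasing function of $t$. On $[0,n]$ these functions are dominated by their values at $n$, whose sum $T(n)$ is finite. So $T$ is continuous. If $\Lambda$ is infinite, then so is $N$. Hence $L$ jumps in every interval, and $T$ is strictly increasing. ∎

In particular, rescaling $R$ does not change $\mathcal C(R)$.

**Lemma 5.** *Put $\chi(v)=Q(1-v)$ for $0<v<1$ and $\chi(v)=0$ for $v\ge1$. If $\chi$ is $C^\infty$ on $(0,\infty)$ with all derivatives bounded, then every clock with this kernel is $C^\infty$ on $(0,\infty)$ and may be differentiated under the integral.*

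*Proof.* For $t<t_0$ we have $T(t)=\int_{(0,t_0]}\chi(s/t)\,L(ds)$. Since $\chi$ vanishes on $[1,\infty)$, we have $|\partial_t^n\chi(s/t)|\le C_nt^{-n}$ uniformly in $s$. As $L(t_0)<\infty$, dominated convergence applies. ∎

## 4. Proof of Theorem 1

Let $V(dr)=1_{(1/2,1)}(r)\,dr/r$. Then $V\circledast\Lambda=\Lambda((x,2x))\,dx/x$. This measure is absolutely continuous, so (H) is equivalent to
$$V\circledast\Lambda\le C\Lambda.$$

**(b)⇒(a).** Rescale so that $Q(1):=Q(1-)=1$. Let $F$ be the distribution function of $R$. By continuity, $Q(F(r))=r$ for $0<r\le1$. Hence (1) gives
$$(r'/r)^{1/q}\le F(r')/F(r)\le\big(r'/(cr)\big)^{1/p},\qquad 0<r<r'\le1.$$
The left inequality gives $F(r)\le q\,rF'(r)$ for a.e. $r\in(0,1)$. The right one, with $r'=\min(2r,1)$, gives $F(2r)\le(2/c)^{1/p}F(r)$. Therefore
$$P_R((r,2r))\le q(2/c)^{1/p}\,rF'(r)\quad\text{for a.e. }r\in(0,1).$$
The left side vanishes for $r\ge1$. So $V\circledast P_R\le CP_R$, and convolving with $N$ gives (H).

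**(a)⇒(c).** We first show that for some $\lambda>0$ and $C_1>1$,
$$B_\lambda\circledast\Lambda\le C_1\Lambda.\tag{4}$$
In the coordinate $y=-\log r$, the operation $\circledast$ becomes ordinary convolution. The measure $B_\lambda$ has density $\lambda e^{-\lambda y}$, and $V$ has density $v=1_{(0,\ell)}$ with $\ell=\log2$.

Put $J_n=((n-1)\ell/2,(n+1)\ell/2)$ for $n\ge1$. If $y\in J_{n+1}$, then $(y-\ell,y)\cap J_n$ has length at least $\ell/2$. By induction, $v^{*n}\ge(\ell/2)^{n-1}$ on $J_n$. The intervals $J_n$ cover $(0,\infty)$, and $e^{-\lambda y}\le2^{-\lambda(n-1)/2}$ on $J_n$. Therefore
$$B_\lambda\le\lambda\sum_{n\ge1}\kappa^{n-1}V^{\circledast n},\qquad\kappa=2^{1-\lambda/2}/\ell.$$
By (H), $V^{\circledast n}\circledast\Lambda\le C^n\Lambda$. Taking $\lambda$ so large that $\kappa C<1$ proves (4).

Now set $a=1/C_1$, $\delta=(1-a)\lambda$, and
$$D=\frac{\varepsilon_1-aB_\lambda}{1-a},\qquad P_R=(1-a)\varepsilon_1+aB_\delta.$$
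This $R$ has the quantile function in (c). Also
$$\hat D(s)=\frac{s+\delta}{(1-a)(s+\lambda)}=\frac1{\hat P_R(s)},$$
so $P_R\circledast D=\varepsilon_1$. By (4), $N=D\circledast\Lambda$ is a positive measure, and $P_R\circledast N=\Lambda$. Its Laplace exponent is the stated $\psi_L$.

**(c)⇒(b).** This kernel satisfies (1) with $p=q=1/\delta$ and $c=a^{1/\delta}$.

For the remaining implications, assume $\bar\Lambda(Kx)\le\bar\Lambda(x)/2$ for all $x$.

**(a)⇒(d).** By (3) and (4), for a.e. $x$,
$$C_1k(x)\ge\lambda K^{-\lambda}\Lambda((x,Kx])\ge\tfrac12\lambda K^{-\lambda}\bar\Lambda(x).$$
By (3), the $k$-function of $B_1\circledast\Lambda$ is at most $\bar\Lambda$. Hence (4) also holds with $\lambda=1$ and some constant. The construction above then gives $\delta=1-a<1$, so $Q$ is Lipschitz.

**(d)⇒(a).** Rescale so that $Q(1-)=1$, and let $A$ be a Lipschitz constant of $Q$. Then $P_R\ge A^{-1}B_1$. Write $\Lambda=P_R\circledast N$ and $p_0=P(R>1/2)>0$. We have
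$$p_0\bar N(2x)\le\bar\Lambda(x)\le\bar N(x).$$
Choose $m$ with $2^{-m}\le p_0/2$, and put $K'=2K^m$. Then $\bar N(K'x)\le\bar\Lambda(x)/2$. By (3), for a.e. $x$,
$$k(x)\ge\frac{N((x,K'x])}{AK'}\ge\frac{\bar\Lambda(x)}{2AK'}.$$
This implies (H). ∎

## 5. Theorem 2: the construction

James and Zhang invert the kernel $U^{1/\delta}$ with the operator $1+\delta^{-1}\theta\,d/d\theta$. We replace the derivative by a nonlocal operator adapted to $w$. Building a factor out of an approximate identity is in the spirit of Cohen's factorization theorem [C]. The additional issue here is that the other factor must stay positive.

Assume $w(0+)=0$.

**Step 1: weights.** Put $\tilde w(h)=\inf_{h_0>0}\lceil h/h_0\rceil\,w(h_0)$. This function is nondecreasing, and $\tilde w\le w$. Splitting $h$ into equal steps shows that $k(xe^h)\le e^{\tilde w(h)}k(x)$ for every member of $\mathcal U[w]$. Define
$$\eta(\lambda)=\int_0^\infty\big(e^{\tilde w(z/\lambda)}-1\big)e^{-z}\,dz.$$
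Since $\tilde w(h)\le(1+h/h_0)w(h_0)$ for every $h_0$, this is finite for $\lambda>\delta_w$. By dominated convergence, it decreases to $0$ as $\lambda\to\infty$.

For $\Lambda\in\mathcal U[w]$, formula (3) shows that $B_\lambda\circledast\Lambda$ has $k$-function $\int_0^\infty k(xe^h)\lambda e^{-\lambda h}\,dh$. Hence
$$B_\lambda\circledast\Lambda\le(1+\eta(\lambda))\Lambda,\qquad\lambda>\delta_w.\tag{5}$$

Below, $j$ ranges over the integers with $2^j>\delta_w$, and $\eta_j=\eta(2^j)$. Choose $0<j_1<j_2<\cdots$ in this range with $\sum_n\eta_{j_n}\le1/2$. Put $a_{j_n}=1$. For all other $j$ put
$$a_j=\frac1{10(1+j^2)(1+\eta_j)}.$$
Since $\sum_{j\in\mathbb Z}(1+j^2)^{-1}<5$, we obtain
$$\sum_ja_j\eta_j\le1,\qquad\sum_ja_j=\infty,\qquad\sum_j\frac{a_j}{1+2^j}<\infty.$$

**Step 2: the kernel.** Let $\phi(s)=\sum_ja_j\,s/(s+2^j)$. Then $\phi(0+)=0$ and $\phi(\infty)=\infty$. So in the Stieltjes representation of $1/(1+\phi)$ we have $b_0=b_1=0$, and $\sigma(d\lambda)/\lambda$ is a probability measure. Let $\Delta$ have this law, and put $R=U^{1/\Delta}$. Then
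$$ER^s=E\frac{\Delta}{\Delta+s}=\frac1{1+\phi(s)}.\tag{6}$$
The distribution function $r\mapsto Er^\Delta$ of $R$ is continuous and strictly increasing on $[0,1]$. So $R$ is atomless and admissible.

**Step 3: the driver.** Let $\Lambda\in\mathcal U[w]$, and put
$$D_n=\varepsilon_1+\sum_{|j|\le n}a_j(\varepsilon_1-B_{2^j}),\qquad N_n=D_n\circledast\Lambda.$$
By (5), $N_n\ge(1-\sum_ja_j\eta_j)\Lambda\ge0$. So $N_n$ is a Lévy measure. Its Laplace exponent $\psi_n$ is the corresponding partial sum of
$$\psi_L(\theta):=\psi(\theta)+\sum_ja_j\big(\psi(\theta)-E\psi(\theta U^{1/2^j})\big).\tag{7}$$

By monotonicity and concavity, $r\psi(\theta)\le\psi(r\theta)\le\psi(\theta)$ for $r\in(0,1)$. So the $j$th bracket lies in $[0,\psi(\theta)/(1+2^j)]$. It follows that $\psi_n\to\psi_L$ uniformly on bounded sets, and that $\psi_L\le C\psi$. Thus $\psi_L$ is a Bernstein function with no killing and no drift.

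Let $\phi_n$ be the corresponding partial sum of $\phi$, so that $\hat D_n=1+\phi_n$. The function $1/(1+\phi_n)$ is completely monotone and equals $1$ at $0$. It is therefore $ER_n^s$ for some $R_n\in(0,1]$. Then $P_{R_n}\circledast D_n=\varepsilon_1$, so $P_{R_n}\circledast N_n=\Lambda$. Equivalently,
$$E\psi_n(\theta R_n)=\psi(\theta).$$
By the continuity theorem for Laplace transforms, $R_n\to R$ in law. Using uniform convergence on $[0,\theta]$, we get $E\psi_L(\theta R)=\psi(\theta)$. Hence $\Lambda\in\mathcal C(R)$, which proves sufficiency in (i).

**Step 4: a lower bound when $\delta_w=0$.** Now $j$ ranges over $\mathbb Z$, every $a_j$ is positive, and $a_j\ge c/(1+j^2)$ for $j\ge0$. Put
$$F(y)=P(-\log R\le y)=1-Ee^{-y\Delta},\qquad p(y)=yF'(y)=E[y\Delta e^{-y\Delta}].$$
We claim that for every $\epsilon>0$ there is $c_\epsilon>0$ with
$$p(y)\ge c_\epsilon\min(y,e^{-y})^\epsilon,\qquad y>0.\tag{8}$$
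Since $p$ is positive and continuous, only large and small $y$ need attention.

*Large $y$.* Identity (6) extends holomorphically, as $E[\Delta/(\Delta+s)]\,(1+\phi(s))=1$, to $\mathbb C\setminus(-\infty,0]$. Suppose $\Delta>\epsilon$ a.s. Then $E[\Delta/(\Delta+s)]$ is holomorphic and nonzero near $s=0$, so $\phi$ is bounded near $0$ in the slit plane. This is impossible, because $\phi$ has a pole at every $-2^j$. Hence $P(\Delta\le\epsilon)>0$. For $y\ge1$ we then have
$$p(y)\ge e^{-\epsilon y}E[\Delta;\Delta\le\epsilon].$$

*Small $y$.* For $s\ge2$ we have $1+\phi(s)\le C\log s$, because $a_j\le1$ and $\sum_{j<0}a_j<\infty$. Keeping only the term with $s/2<2^j\le s$ gives
$$s\phi'(s)\ge\tfrac29a_j\ge c(\log s)^{-2}.$$
Differentiating (6) yields
$$E\frac{s\Delta}{(s+\Delta)^2}=\frac{s\phi'(s)}{(1+\phi(s))^2}\ge c'(\log s)^{-4}.$$
The variable under the expectation is at most $1$. It is at most $s^{-\epsilon}$ outside the event $A_s=\{s^{1-\epsilon}\le\Delta\le s^{1+\epsilon}\}$. Thus $P(A_s)\ge s^{-\epsilon}$ for large $s$.

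Choose $s$ with $s^{1+\epsilon}=1/y$. On $A_s$ we have $s^{-2\epsilon}\le y\Delta\le1$. So for small $y$,
$$p(y)\ge e^{-1}s^{-3\epsilon}\ge e^{-1}y^{3\epsilon}.$$
As $\epsilon$ is arbitrary, (8) follows.

**Step 5: smoothness.** The function $\chi$ of Lemma 5 satisfies $\chi(F(y))=e^{-y}$. Write $\mathsf D=y\,d/dy$. Differentiation in $v=F(y)$ is then $p^{-1}\mathsf D$. By induction, for $n\ge1$,
$$\chi^{(n)}(F(y))=p(y)^{-(2n-1)}\sum_{i=1}^nA_{n,i}(y)\,\mathsf D^ie^{-y},$$
where each $A_{n,i}$ is a polynomial in $p,\mathsf Dp,\mathsf D^2p,\dots$.

Each $\mathsf D^ip$ is bounded, because $(z\,d/dz)^i(ze^{-z})$ is bounded on $(0,\infty)$. Also $|\mathsf D^ie^{-y}|\le C_i\min(y,e^{-y})^{1/2}$ for $i\ge1$. Apply (8) with $\epsilon=1/(4n)$. It shows that $\chi^{(n)}(v)\to0$ both as $v\downarrow0$ and as $v\uparrow1$. Moreover $\chi(1-)=0$.

So Lemma 5 applies, and $T$ is $C^\infty$. Finally, $\chi'<0$ on $(0,1)$. If $\Lambda$ is infinite, then $L$ jumps in every interval $(0,t)$, and
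$$T'(t)=-t^{-2}\int_{(0,t)}s\,\chi'(s/t)\,L(ds)>0.$$
This proves sufficiency in (ii). ∎

**Proof of the Corollary.** Put $G(y)=\log k(e^y)$ and
$$w(h)=\sup\{G(y+h')-G(y):\ y\in\mathbb R,\ 0\le h'\le h\}.$$
If $k$ is regularly varying with index $\alpha$ at an endpoint, then $G(y+h)-G(y)\to\alpha h$ there, uniformly for $h\in[0,1]$. This is the uniform convergence theorem [BGT, Theorem 1.2.1]. At $0$ we have $\alpha\le0$ because $\Lambda$ is infinite. At $\infty$ we have $\alpha\le0$ because $\bar\Lambda(1)<\infty$.

So in all cases, given $\epsilon>0$, we have $G(y+h)-G(y)\le\epsilon$ for $h\in[0,1]$ and all $y$ outside a compact set. Since $G$ is uniformly continuous on compact sets, $w(0+)=0$. Splitting into unit steps gives $w(h)\le C_\epsilon+\epsilon h$, so $\delta_w=0$. As $\Lambda\in\mathcal U[w]$, the construction applies. ∎

## 6. Theorem 2: necessity

**Lemma 6.** *Let $\Lambda=k(x)\,dx/x=P_R\circledast N$ with $k$ bounded. Put $g(y)=k(e^{-y})$ and $X=-\log R$, and let $\mu$ be the image of $N$ under $-\log$. For bounded Borel $\varphi$ and bounded intervals $I$ of length $|I|\to\infty$,*
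$$\int_I\varphi(y)g(y)\,dy=\int_IE\varphi(y+X)\,\mu(dy)+o(|I|),$$
*uniformly in the position of $I$.*

*Proof.* We have $g(y)\,dy=\mu*P_X$. Choose a unit interval $J$ with $P(X\in J)>0$. Then
$$\mu([y,y+1])\,P(X\in J)\le2\sup g\quad\text{for all }y.$$
Hence $\mu(I')\le C(1+|I'|)$ for every interval $I'$.

The left side of the assertion equals $E\int_{I-X}\varphi(y+X)\,\mu(dy)$. The symmetric difference of $I$ and $I-X$ consists of two intervals of length $\min(|X|,|I|)$. So the error is $O(1+E\min(|X|,|I|))$, which is $o(|I|)$ by dominated convergence. ∎

**Necessity in (i).** Suppose $w(0+)>0$. Choose $\epsilon\in(0,1)$ with $(1+\epsilon)/(1-\epsilon)\le e^{w(0+)}$. Let $(n_j)_{j\ge0}$ be a sequence of positive integers in which every positive integer occurs infinitely often. Put $g=0$ on $(-\infty,0)$, and
$$g(y)=1+\epsilon\sin(2\pi n_jy)\quad\text{on }I_j=[j^2,(j+1)^2).$$
Then $k(x)=g(-\log x)$ defines a member $\Lambda$ of $\mathcal U[w]$.

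Suppose $\Lambda\in\mathcal C(R)$. Lemma 6 with $\varphi=1$ gives $\mu(I_j)\sim|I_j|$. Next take $\varphi(y)=e^{2\pi iny}$, along those $j$ with $n_j=n$. There $|\int_{I_j}\varphi g|=\epsilon|I_j|/2$. Hence
$$|Ee^{2\pi inX}|\ge\epsilon/2\qquad\text{for every }n\ge1.$$
By Wiener's theorem [K, Chapter I], the Cesàro means of $|Ee^{2\pi inX}|^2$ converge to the sum of the squared masses of the atoms of $X$ modulo $1$. So $X$, and therefore $R$, has an atom. ∎

This $\Lambda$ satisfies (H). Thus the atom in Theorem 1(c) cannot be avoided in general.

**A smooth positive density that is not realised.** Let $g_0\ge0$ be smooth, $1$-periodic and not identically zero, and let it vanish on $[0,1/2]$. Put
$$g(y)=e^{-y^2}+g_0(y)1_{\{y>0\}}.$$
Suppose an admissible kernel realised the corresponding $\Lambda$. Take a continuous $1$-periodic $\varphi\ge0$, not identically zero, that vanishes on $[1/2,1]$. The support of $X$ contains a half-line, so $\min_yE\varphi(y+X)>0$. But $\int_0^n\varphi g$ stays bounded, so Lemma 6 gives $\mu([0,n])=o(n)$. This contradicts Lemma 6 with $\varphi=1$.

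**Proof of (iii).** Choose $y_0$ with $P(Y\le y_0)>0$. By (JZ),
$$P(R\le r)\,P(Y\le y_0)\le(ry_0)^\delta.$$
Taking $r=Q(u)$ gives $Q(u)\ge cu^{1/\delta}$. So the function $t\mapsto Q(1-s/t)1_{\{t>s\}}$ vanishes to the left of $s$ but does not vanish to infinite order at $s$. It is therefore not $C^\infty$.

Let the driver have Lévy measure $N\ne0$, and choose $\epsilon>0$ with $\bar N(\epsilon)>0$. Let $Z$ count the jumps of size greater than $\epsilon$ at times in $(1,2)$. Let $T^0$ be the clock with these jumps removed. Then $Z$ is Poisson with positive mean and is independent of $T^0$.

Suppose $T$ is a.s. smooth. Conditioning on $Z=0$ shows that $T^0$ is a.s. smooth. Hence $T-T^0$ is a.s. smooth, which fails on the event $Z=1$. ∎

**Necessity in (ii).** By (i), $w(0+)=0$. Suppose $\delta=\delta_w>0$. Then $w(h)\ge\delta h$, so $B_\delta\in\mathcal U[w]\subset\mathcal C(R)$. Thus $B_\delta=P_R\circledast N$, where $N$ must be a probability measure. This is (JZ), and (iii) rules out smoothness. ∎

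## 7. Proof of Theorem 3

**(i)** Let $\Lambda=x^{\delta-1}h(x)\,dx\in\mathcal U_\delta$. Since $\bar\Lambda(1)<\infty$, we have $h(\infty)=0$. By (3), $\Lambda=m_\delta\circledast\Theta$ with $\Theta(dx)=-x^\delta\,dh(x)$. Also $m_\delta\in\mathcal U_\delta$. By Lemma 4, therefore, $\mathcal U_\delta\subset\mathcal C(R)$ if and only if
$$P_R\circledast M=m_\delta\quad\text{for some measure }M.\tag{9}$$

Assume (9). Since $m_\delta$ lives on $(0,1]$, the kernel $R$ is bounded. After rescaling to $b=1$, the measure $M$ also lives on $(0,1]$, and
$$\hat M(s)\,ER^s=\frac1{s+\delta}.$$
This gives (2). Conversely, (2) and Bernstein's theorem give a measure $M$ on $(0,1]$ satisfying this identity, and hence (9).

For $\delta>0$, (9) is (JZ), with $Y$ having law $\delta M$. For $\delta=0$, multiplying (9) by $x$ turns it into $(xP_R)\circledast(xM)=B_1$. This is the stated condition on $R^*$.

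**(ii)** Let $G=Q^\delta$ if $\delta>0$, and $G=\log Q$ if $\delta=0$. Being concave on $(0,1)$, $G$ is bounded above. So we may rescale to $b=1$.

The function
$$z\mapsto P(G(U)<z)=\inf\{u:G(u)\ge z\}$$
is convex on $(-\infty,G(1-))$. So the law of $G(U)$ consists of a nondecreasing density on that interval and a possible atom at its right endpoint. Consequently $-\log R$ has an atom of mass $d\ge0$ at $0$, and a density $e^{-\delta y}f(y)$ on $(0,\infty)$ with $f$ nonincreasing.

Therefore $(s+\delta)ER^s=\Phi(s+\delta)$, where
$$\Phi(z)=dz+z\int_0^\infty e^{-zy}f(y)\,dy=dz+f(\infty)+\int_{(0,\infty)}(1-e^{-zy})\,(-df(y)).$$
This is a nonzero Bernstein function, so $1/\Phi$ is completely monotone and (2) holds. The underlying idea is the classical identity between the Lévy tail and the potential measure of a subordinator [B, Chapter III].

**(iii)** Take $M$ from (9). If $\Lambda=P_R\circledast N$, then $M\circledast\Lambda=m_\delta\circledast N$. By (3) this has the stated form, with
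$$H(x)=\int_{(x,\infty)}y^{-\delta}N(dy).$$
This formula determines $N$.

Conversely, given such an $H$, put $N=-x^\delta\,dH$. Then $M\circledast\Lambda=m_\delta\circledast N$. Convolving with $P_R$ gives
$$m_\delta\circledast\Lambda=m_\delta\circledast(P_R\circledast N).$$
By (3), the measures $y^{-\delta}\Lambda(dy)$ and $y^{-\delta}(P_R\circledast N)(dy)$ have the same finite tails almost everywhere. Hence $\Lambda=P_R\circledast N$.

**(iv)** Let $\Gamma(dx)=e^{-x}\,dx/x$. By Bernstein's theorem, $\mathcal G$ consists of the Lévy measures of the form $\Gamma\circledast\Theta$. So $\mathcal G\subset\mathcal C(R)$ if and only if $\Gamma=P_R\circledast M$ for some $M$. Multiplying by $x$ turns this into
$$e^{-x}\,dx=(xP_R)\circledast(xM),$$
which is the stated condition.

For beta and gamma variables, $\beta_{a,b}^*\overset d=\beta_{a+1,b}$ and $\gamma_a^*\overset d=\gamma_{a+1}$. The standard identities
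$$\gamma_1\overset d=\gamma_{a+1}\,\beta_{1,a}\overset d=\beta_{a+1,b}\,\gamma_{a+b+1}\,\beta_{1,a}$$
supply $Y$ in both cases. ∎
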